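\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Real zeroes of the derivative of curvature]{On the number of real zeroes of the derivative of curvature and a conjecture of Edwards and Gordon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a real polynomial $f$ of degree $n\geqslant2$, we prove that the differential polynomial
$$
V[f]=\bigl(1+(f')^2\bigr)f'''-3f'(f'')^2
$$
has at most $n-1$ real zeroes, counting multiplicities. Hence the graph of $f$ has at most $n-1$ points of extreme curvature, as Edwards and Gordon conjectured in 2004.

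We also find all possible numbers of real zeroes of $V[f]$ when the number of real zeroes of $f''$ is prescribed. The bound is extended to inflection points of compositions of polynomials with a class of conformal maps, and its sharp analogue is obtained for rational functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real polynomial of degree $n\geqslant2$. The signed curvature of its graph is
\begin{equation}\label{curvature}
K(x)=\frac{f''(x)}{\bigl(1+[f'(x)]^2\bigr)^{3/2}},\qquad x\in\R .
\end{equation}
The critical points of $K$ are called the \textit{points of extreme curvature}, or the \textit{vertices}, of the graph. Since $K'=V[f]\cdot(1+(f')^2)^{-5/2}$, they are the real zeroes of the polynomial
\begin{equation}\label{V}
V[f](z)=\bigl(1+[f'(z)]^2\bigr)f'''(z)-3f'(z)[f''(z)]^2,
\end{equation}
whose degree is $3n-5$. In~\cite{EG}, S.\,Edwards and R.\,Gordon predicted that only about a third of the zeroes of $V[f]$ can be real.

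\begin{conjecture}[Edwards and Gordon]
The graph of a real polynomial of degree $n\geqslant2$ has at most $n-1$ points of extreme curvature.
\end{conjecture}

They proved this when $f''$ has only real zeroes. A further partial result, under geometric assumptions on certain level curves, is due to Edwards, Jensen, Niedermeyer and Willett~\cite{EJNW}. To our knowledge, the general case has remained open. For the count of complex points of critical curvature on algebraic varieties, see~\cite{Horobet}.

The conjecture belongs to a family of problems in which a non-linear differential polynomial has far fewer real zeroes than its degree allows. T.\,Sheil-Small~\cite{SheilSmall} showed that $P'+P^2$ has at least $\deg P-1$ non-real zeroes for every real polynomial $P$; extensions can be found in~\cite{BEL}. The Hawaii conjecture, posed in~\cite{CCS} and proved by M.\,Tyaglov~\cite{Tyaglov}, bounds the number of real zeroes of $(p'/p)'$ by the number of non-real zeroes of $p$. For $p$ with only real zeroes, Tyaglov and Atia~\cite{TA} estimated the number of non-real zeroes of $pp''-\varkappa(p')^2$ for all real $\varkappa$. Their idea is to study the equation
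\begin{equation}\label{R}
R[p](z)=\varkappa,\qquad\text{where}\quad R[p]=\frac{pp''}{(p')^2}=\left(z-\frac{p}{p'}\right)'.
\end{equation}
The fact that $R[p]$ is the derivative of the Newton map $z-p/p'$ determines its behaviour between its poles, and the solutions of~\eqref{R} are counted against these poles.

In the present work we prove the conjecture of Edwards and Gordon. With $g=f'$, the vertices satisfy an equation of the form~\eqref{R} in which the level moves:
\begin{equation}\label{moving}
R[g](z)=\frac{3g^2(z)}{1+g^2(z)}.
\end{equation}
The substitution $h=g/\sqrt{1+g^2}$ makes the level constant. The poles of $R[g]$ need not be real now, and our proof leaves the real axis. From each positive local minimum of $|K|$ we follow a curve on which $K$ is real and $|K|$ decreases. The Newton map of $h$ turns out to send this curve to the lower half-plane. This forces the curve to end at a non-real pole of $R[g]$, and prevents two curves from ending at the same pole unless the corresponding zero of $g'$ is multiple.

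The use of the imaginary part of the Newton map in counting non-real zeroes is due to Sheil-Small~\cite{SheilSmall}. An approach to the Hawaii conjecture through level curves was proposed in~\cite{BS}, but the property of the curves that it requires was disproved in~\cite{EH}. In our setting, the control over the curves comes from identity~\eqref{key} below.

Section~\ref{s:main} contains the statements of the results. In Section~\ref{s:total}, we find the total number of zeroes of $V[f]$ and relate $V[f]$ to the function $R$. The upper bounds are proved in Section~\ref{s:real}, and their sharpness in Section~\ref{s:sharp}. Some questions are collected in Section~\ref{s:open}. The Appendix contains the proof of a proposition on the continuation of level curves.

\medskip
\noindent\textbf{Notation.} We write $Z_{\R}(F)$ and $Z_C(F)$ for the numbers of real and of non-real zeroes of a function $F$, and $Z_I(F)$ for the number of its zeroes in an interval $I$. Zeroes are always counted with multiplicities unless they are called distinct. The open upper and lower half-planes are $\C_+$ and $\C_-$. For an open interval $J$, we put $\C_J=\C_+\cup J\cup\C_-$.

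\section{Main results}\label{s:main}

\begin{theorem}\label{T.main}
Let $f$ be a real polynomial of degree $n\geqslant2$. Then
\begin{equation}\label{main.real}
Z_{\R}(f'')+1\leqslant Z_{\R}(V[f])\leqslant n-1,
\end{equation}
or, equivalently,
\begin{equation}\label{main.nonreal}
2n-4\leqslant Z_C(V[f])\leqslant 2n-4+Z_C(f'').
\end{equation}
In particular, the conjecture of Edwards and Gordon is true.
\end{theorem}

Apart from parity, there are no other restrictions.

\begin{theorem}\label{T.sharp}
Let $n\geqslant2$, $r\geqslant0$ and $v$ be integers such that
$$
r+1\leqslant v\leqslant n-1,\qquad r\equiv v+1\equiv n\pmod 2 .
$$
Then there is a real polynomial $f$ of degree $n$ with $Z_{\R}(f'')=r$ and $Z_{\R}(V[f])=v$. Moreover, $f$ can be chosen so that all real zeroes of $V[f]$ are simple.
\end{theorem}

The upper bound in~\eqref{main.real} is a case of a more general fact. Let $J\neq\R$ be an open interval, and let $\psi$ be a holomorphic univalent function in $\C_J$ which maps $J$ increasingly \textit{onto} $\R$. We call the inverse function $\Phi=\psi^{-1}$ \textit{admissible}. It is holomorphic in the domain $D=\psi(\C_J)$, which contains $\R$. The basic example is
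\begin{equation}\label{Phi0}
\Phi_0(w)=\frac{w}{\sqrt{1+w^2}},\qquad \psi(u)=\frac{u}{\sqrt{1-u^2}},\qquad J=(-1,1),
\end{equation}
with principal values of the roots. Here $\psi$ is univalent because $\Phi_0(\psi(u))=u$ in $\C_J$. Note that
$$
K=(\Phi_0\circ f')'.
$$

To each non-real zero $\zeta$ of a real polynomial we attach its \textit{Jensen segment} $[\Re\zeta-|\Im\zeta|,\ \Re\zeta+|\Im\zeta|]$.

\begin{theorem}\label{T.general}
Let $\Phi$ be admissible, let $g$ be a real polynomial of degree $m\geqslant1$, and let $h=\Phi\circ g$ on $\R$. Then the following statements hold:
\begin{itemize}
\item[(i)] $Z_{\R}(h'')\leqslant m$;
\item[(ii)] every point at which $|h'|$ has a positive local minimum belongs to a Jensen segment of $g'$;
\item[(iii)] if $U$ is a connected component of the union of these segments, then the number of such points in $U$ is at most the number of zeroes $\zeta\in\C_+$ of $g'$ with $\Re\zeta\in U$.
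\end{itemize}
\end{theorem}

Thus, each positive local minimum of $|K|$ uses up its own pair of non-real zeroes of $f''$.

\begin{corol}\label{C.examples}
Let $g$ be a real polynomial of degree $m\geqslant1$. Each of the functions
$$
g''+(g')^2,\qquad g''-\tanh(g/2)\,(g')^2,\qquad g''-g\,(g')^2
$$
has at most $m$ real zeroes.
\end{corol}

With $P=g'$, the first of these bounds is Sheil-Small's estimate for $P'+P^2$, counted with multiplicities. The other two bound the number of inflection points of the logistic and of the normal distribution function composed with a polynomial.

Finally, we consider rational functions. For these, the vertices are the zeroes of $K'$ at real points other than the poles of $f$.

\begin{theorem}\label{T.rational}
Let $f$ be a real rational function of degree $d$ with $f''\not\equiv0$, and let $s$ be the number of its distinct finite real poles. Then
\begin{equation}\label{rational}
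Z_{\R}(K')\leqslant Z_{\R}(f'')+Z_C(f'')+s+1\leqslant 4d-2 .
\end{equation}
The value $4d-2$ is attained for every $d\geqslant1$.
\end{theorem}

\section{The total number of zeroes of $V[f]$ and the function $R$}\label{s:total}

Let $g=f'=a_0z^m+\cdots$, where $m=n-1$. Then
$$
V[f]=(1+g^2)g''-3g(g')^2=-a_0^3\,m(2m+1)z^{3m-2}+\cdots .
$$
So $V[f]$ has exactly $3n-5$ zeroes. Since $f''$ has $n-2$ zeroes, inequalities~\eqref{main.real} and~\eqref{main.nonreal} are equivalent.

For $h=\Phi_0\circ g$ we have $h'=K$, and the Newton map of $h$ is rational:
$$
N(z)=z-\frac{h}{h'}=z-\frac{g(1+g^2)}{g'},\qquad
N'=R[h]=\frac{g\,V[f]}{(g')^2}=(1+g^2)R[g]-3g^2 .
$$
This gives equation~\eqref{moving}. For large $|g|$, the level in~\eqref{moving} is close to $\varkappa=3$. In~\cite{TA}, equation~\eqref{R} is compared with the equation $R[p']=2-1/\varkappa$, and the corresponding constant $5/3$ appears here as well.

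\begin{prop}\label{P.descent}
At every real point where $K'=0$ and $K\neq0$,
\begin{equation}\label{second}
\frac{K''}{K}=\frac{g'g'''-\frac53(g'')^2}{(g')^2}-\frac{3(g')^2}{(1+g^2)^2}.
\end{equation}
\end{prop}

\begin{proof}
Put $a(w)=3w/(1+w^2)$, so that $a'=3(1+w^2)^{-2}-a^2/3$. We have $K'/K=g''/g'-a(g)g'$. At a zero of this function,
$$
\frac{K''}{K}=\frac{g'''}{g'}-\left(\frac{g''}{g'}\right)^2-\bigl(a'(g)+a^2(g)\bigr)(g')^2 .
$$
It remains to substitute $a(g)g'=g''/g'$.
\end{proof}

\begin{remark}
If $g'$ has only real zeroes, then $g'g'''-(g'')^2\leqslant0$ on $\R$ by the Laguerre inequality, so the right-hand side of~\eqref{second} is negative. Hence $K$ has exactly one critical point in each interval into which its zeroes divide $\R$. This recovers the result of~\cite{EG}. In general, \eqref{second} confines the positive local minima of $|K|$ to the set where $g'g'''>\frac53(g'')^2$. It does not tell how many of them lie in one component of this set.
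\end{remark}

The property of the Newton map that we need holds for any holomorphic $h$. The product $h'N=zh'-h$ is, up to sign, the Legendre transform of $h$, and
\begin{equation}\label{Legendre}
(h'N)'=z\,h''.
\end{equation}

\section{The number of real zeroes of the function $(\Phi\circ g)''$}\label{s:real}

We treat two cases simultaneously:
\begin{itemize}
\item[(A)] $\Phi$ is admissible, and $g$ is a non-constant real polynomial;
\item[(B)] $\Phi=\Phi_0$ and $g=f'$, where $f$ is a real rational function with $f''\not\equiv0$.
\end{itemize}
As $\psi$ is univalent and $\psi(J)=\R$, the set $\psi(\C_+)$ does not meet $\R$. As $\psi$ increases on $J$, it follows that
\begin{equation}\label{Pick}
\psi(\C_+)\subset\C_+,\qquad \psi(\C_-)\subset\C_- .
\end{equation}

Let $G$ be the union of those components of the open set $\{z\in\C: g(z)\in D\}$ which meet $\R$. It contains all real points except the poles of $g$. The functions
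$$
h=\Phi\circ g,\qquad k=h'=\Phi'(g)\,g'
$$
are holomorphic in $G$. The zeroes of $k$ in $G$ are those of $g'$, with the same multiplicities.

In case (B), the function $k=K$ tends to $0$ at the real poles of $f$ and at $\pm\infty$. Indeed, at a pole $a$ of order $\mu$ it has order $|x-a|^{2\mu+1}$. At infinity, either $f''\to0$, or $f\sim cx^\mu$ with $\mu\geqslant2$ and $K$ has order $|x|^{1-2\mu}$. In case (A), the function $h$ is not linear on $\R$, because it is non-constant and takes values in $J\neq\R$. Therefore, in both cases $k$ is non-constant in every component of $G$.

\subsection{Descents}

Let $z_*\in G$, let $k(z_*)$ be real, and let $k-k(z_*)$ vanish to order $l$ at $z_*$. In a local conformal coordinate $\omega$, we have $k=k(z_*)+\omega^l$. So near $z_*$ the set where $k$ is real consists of $2l$ \textit{half-arcs} issuing from $z_*$, on which $k-k(z_*)$ is alternately positive and negative. If $k(z_*)\neq0$, we call a half-arc \textit{descending} when $|k|<|k(z_*)|$ on it, and \textit{ascending} otherwise. There are $l$ half-arcs of each kind.

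For a real point $x\in G$ with $k(x)\neq0$, let $\delta(x)$ be the number of descending half-arcs at $x$ that lie in $\C_+$. Put
$$
\Delta=\sum_x\delta(x).
$$

\begin{lemma}\label{L.index}
Let $x\in G$ be real, let $k(x)\neq0$, and let $j\geqslant0$ be the order of vanishing of $k'$ at $x$. Then
$$
j=2\delta(x)+\varepsilon(x),
$$
where $\varepsilon(x)=1$ if $|k|$ has a local maximum at $x$ on the real line, $\varepsilon(x)=-1$ if it has a local minimum, and $\varepsilon(x)=0$ otherwise. In particular, $\delta(x)\geqslant1$ at a local minimum.
\end{lemma}

\begin{proof}
Here $l=j+1$. Two half-arcs are real, and by symmetry $j$ half-arcs lie in $\C_+$. Going round $x$ through $\C_+$, we meet $j+2$ half-arcs of alternating kinds, the first and the last being real. If both real half-arcs descend, then $\delta(x)=(j-1)/2$. If both ascend, then $\delta(x)=(j+1)/2$. Otherwise $\delta(x)=j/2$.
\end{proof}

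At every point of $G\cap\C_+$ where $k$ is real and non-zero, fix a bijection between the ascending and the descending half-arcs. There is a choice to make only at the zeroes of $k'$.

Now take a real point $x_0$ with $\delta(x_0)\geqslant1$, and write $k(x_0)=\sigma t_0$ with $\sigma=\pm1$ and $t_0>0$. A \textit{descent} from $x_0$ is a continuous path $z(t)$, $t_1<t\leqslant t_0$, where $t_1\geqslant0$, such that
$$
z(t_0)=x_0,\qquad k(z(t))=\sigma t,\qquad z(t)\in G\cap\C_+\quad\text{for}\ \ t<t_0 .
$$
The path is traversed with $t$ decreasing. We require that it leave every point of $\C_+$ along the half-arc which corresponds, under the fixed bijection, to the half-arc of arrival. We also require $t_1$ to be as small as possible. A descent is determined by its initial half-arc, so exactly $\delta(x_0)$ descents start from $x_0$.

The following identity is the main step of the proof.

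\begin{lemma}\label{L.key}
Let $z(t)$ be a descent, and let $y(t)=\Im z(t)$. Then for $t_1<t<t_0$,
\begin{equation}\label{key.complex}
h(z(t))=h(x_0)-\sigma t_0x_0+\sigma t\,z(t)+\sigma\int_t^{t_0}z(\tau)\,d\tau .
\end{equation}
Consequently,
\begin{equation}\label{key}
\sigma\Im h(z(t))=t\,y(t)+\int_t^{t_0}y(\tau)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
On the segment $[t,t_0]$, the path is continuous. It is smooth except at the finitely many values of the parameter at which it meets a zero of $k'$. Put $M=zh'-h$. By~\eqref{Legendre}, $dM=z\,dk=\sigma z\,d\tau$ along the path. Integration gives~\eqref{key.complex}. Since $h(x_0)-\sigma t_0x_0$ is real, \eqref{key} follows.
\end{proof}

In terms of the Newton map $N=z-h/h'$, identity~\eqref{key} reads
$$
\Im N(z(t))=-\frac1t\int_t^{t_0}y(\tau)\,d\tau<0 .
$$
We use two consequences of~\eqref{key}. First,
\begin{equation}\label{key.1}
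\sigma\Im h(z(t))>t\,y(t)>0,\qquad t_1<t<t_0 .
\end{equation}
Second, for every $t_2\in(t_1,t_0)$ there is $c>0$ such that
\begin{equation}\label{key.2}
\sigma\Im h(z(t))\geqslant c,\qquad t_1<t\leqslant t_2 .
\end{equation}

\subsection{Boundedness of descents}

For a zero $\zeta=\alpha+i\beta\in\C_+$ of $g'$, put
$$
E_\zeta=\{x+iy:\ 2(x-\alpha)^2+y^2<2\beta^2\}.
$$
This is the interior of one of the classical Jensen ellipses, see, e.g.,~\cite{RS}. Its projection to $\R$ lies in the Jensen segment of $\zeta$.

\begin{lemma}\label{L.bounded}
Every descent is bounded. In case \textup{(A)}, the points $z(t)$, $t<t_0$, lie in the union of the sets $E_\zeta$.
\end{lemma}

\begin{proof}
Consider case (A). Let $z=x+iy$ be a non-real point of a descent. By~\eqref{Pick} and the Schwarz--Pick inequality, $|\psi'(u)|\leqslant|\Im\psi(u)|/|\Im u|$ for non-real $u$. Since $g=\psi(h)$ and $g'=\psi'(h)k$, inequality~\eqref{key.1} gives
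\begin{equation}\label{contraction}
|g'(z)|\leqslant t\,\frac{|\Im g(z)|}{|\Im h(z)|}<\frac{|\Im g(z)|}{y}.
\end{equation}
Suppose that $z$ lies in none of the sets $E_\zeta$. For $\zeta=\alpha+i\beta$ and $X=x-\alpha$, we have
$$
\bigl|(x+i\eta-\zeta)(x+i\eta-\overline{\zeta})\bigr|^2=(X^2+\beta^2)^2+\eta^2(\eta^2+2X^2-2\beta^2).
$$
As $y^2+2X^2-2\beta^2\geqslant0$, the maximum of this expression over $0\leqslant\eta\leqslant y$ is attained at $\eta=y$. The same is true of $|x+i\eta-\lambda|$ for real $\lambda$. Factorising $g'$, we obtain $|g'(x+i\eta)|\leqslant|g'(z)|$ for $0\leqslant\eta\leqslant y$. Therefore,
$$
|\Im g(z)|=\left|\int_0^y\Re g'(x+i\eta)\,d\eta\right|\leqslant y\,|g'(z)|,
$$
which contradicts~\eqref{contraction}.

In case (B), the function $g$ has a real or infinite limit as $z\to\infty$. Hence $h^2=g^2/(1+g^2)$ tends to a point of $[0,1]$, and $\Im h(z)\to0$ as $z\to\infty$ in $G$. By~\eqref{key.2}, the descent is bounded.
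\end{proof}

\subsection{The end points of descents}

\begin{prop}\label{P.ends}
For every descent, $t_1=0$, and $z(t)$ tends as $t\to0$ to a zero $\zeta\in\C_+$ of $g'$ with $\sigma\Im g(\zeta)>0$. A zero of multiplicity $l$ is the end point of at most $l$ descents.
\end{prop}

The proposition follows from Lemmas~\ref{L.key} and~\ref{L.bounded} by a continuation argument, which is given in the Appendix. It implies
\begin{equation}\label{Delta}
2\Delta\leqslant Z_C(g').
\end{equation}

\begin{lemma}\label{L.interval}
Let $I\subset G$ be an open real interval on which $k\neq0$. Then
$$
Z_I(k')\leqslant1+2\sum_{x\in I}\delta(x).
$$
Equality holds if $k$ tends to $0$ at both ends of $I$.
\end{lemma}

\begin{proof}
By~\eqref{Delta} and Lemma~\ref{L.index}, all but finitely many zeroes of $k'$ in $I$ are local maxima of $|k|$. Between two local maxima there is a local minimum. So $k'$ has finitely many zeroes in $I$, and $\sum_{x\in I}\varepsilon(x)\leqslant1$. If $k$ tends to $0$ at both ends, then the first and the last extrema of $|k|$ are maxima, and the sum equals $1$. It remains to add up the identities of Lemma~\ref{L.index}.
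\end{proof}

Let $\rho$ be the number of distinct real zeroes of $g'$, and let $s$ be the number of distinct finite real poles of $g$. These points divide $\R$ into $\rho+s+1$ intervals. At the real zeroes of $g'$, the function $k'$ has $Z_{\R}(g')-\rho$ zeroes in total. Hence, by Lemma~\ref{L.interval},
\begin{equation}\label{count}
Z_{\R}(k')\leqslant Z_{\R}(g')+s+1+2\Delta,
\end{equation}
\textit{with equality in case} (B).

\begin{proof}[Proof of Theorem~\ref{T.main}]
We are in case (B) with $s=0$, so
$$
Z_{\R}(V[f])=Z_{\R}(K')=Z_{\R}(f'')+1+2\Delta .
$$
By~\eqref{Delta}, $0\leqslant2\Delta\leqslant Z_C(f'')$. Since $Z_{\R}(f'')+Z_C(f'')=n-2$, we obtain~\eqref{main.real}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.general}]
Statement (i) follows from~\eqref{count} with $s=0$ and from~\eqref{Delta}, because $g'$ has $m-1$ zeroes.

By Lemma~\ref{L.index}, at least one descent starts from each positive local minimum of $|h'|$. By Lemma~\ref{L.bounded} and continuity, the real part of the descent stays in a single component $U$ of the union of the Jensen segments. This includes its initial point and its end point. Now (ii) and (iii) follow from Proposition~\ref{P.ends}.
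\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.examples}]
We have $h''=\Phi'(g)\bigl(g''+(\Phi''/\Phi')(g)\,(g')^2\bigr)$. So it suffices to check that the functions
$$
e^w,\qquad \frac1{1+e^{-w}},\qquad \int_0^we^{-\tau^2/2}\,d\tau
$$
are admissible. The first two are inverse to $\log u$ with $J=(0,\infty)$ and to $\log\frac{u}{1-u}$ with $J=(0,1)$. The third is an entire function without critical points, and its only finite asymptotic values are the ends of $J=(-\sqrt{\pi/2},\sqrt{\pi/2})$. By the monodromy theorem, its real inverse extends holomorphically to the simply connected domain $\C_J$. This extension is univalent, being a branch of an inverse function.
\end{proof}

\begin{proof}[Proof of inequalities~\eqref{rational}]
The first inequality follows from~\eqref{count} and~\eqref{Delta}. Let the orders of the finite poles of $f$ add up to $d_0$. Then $s\leqslant d_0\leqslant d$, and $f''$ has at most $3d_0$ finite poles, counting multiplicities.

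If $f$ has at most a simple pole at infinity, then $f''(z)=O(z^{-3})$ as $z\to\infty$, so $f''$ has at most $3d_0-3$ finite zeroes. If $f$ has a pole of order $\mu\geqslant2$ at infinity, then $d=d_0+\mu$, and $f''$ has at most $3d_0+\mu-2$ finite zeroes. In both cases the number of zeroes is at most $3d-3$, and the second inequality follows.
\end{proof}

\section{Sharpness of the estimates}\label{s:sharp}

\subsection{Polynomials}

\begin{proof}[Proof of Theorem~\ref{T.sharp}]
\textit{The case $v\geqslant2$.} We first construct a real polynomial $q$ of degree $n-2$ with exactly $r$ real zeroes, such that all zeroes of $q'$ are simple and exactly $v-2$ of them are real.

Take a monic polynomial $q_0$ of degree $v-1$ with real simple zeroes and pairwise distinct critical values. As $c$ grows from $0$ to $+\infty$, the number of real zeroes of $q_0+c$ falls from $v-1$ to $0$ or $1$ in steps of two. So it equals $r$ for some $c$. Now multiply $q_0+c$ successively by $(n-1-v)/2$ factors $1+\eta z^2$, each with a sufficiently small $\eta>0$. Such a step does not change the real zeroes of the polynomial. If the degree before the step is $e$, then the zeroes of the derivative move slightly, and two simple zeroes asymptotic to $\pm i\sqrt{e/((e+2)\eta)}$ appear. Thus the zeroes of the derivative stay simple, and the number of real ones is unchanged. This gives $q$.

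Let $m=n-1$. After multiplying $q$ by a constant, we may write $q=g_0'$ with $g_0$ real and monic of degree $m$. Take $f'=\epsilon g_0$ with $\epsilon>0$. Then $Z_{\R}(f'')=r$, and
$$
\epsilon^{-1}V[f]=q'+\epsilon^2\bigl(g_0^2q'-3g_0q^2\bigr).
$$
As $\epsilon\to0$, exactly $m-2$ zeroes of $V[f]$ tend to the zeroes of $q'$. To find the other $2m$ zeroes, note that
$$
\epsilon^{-2/m}\,V[f]\bigl(\epsilon^{-1/m}\xi\bigr)\longrightarrow m\,\xi^{m-2}\bigl(m-1-(2m+1)\xi^{2m}\bigr).
$$
The last factor has $2m$ simple zeroes, of which exactly two are real. For a small real perturbation, a simple zero stays simple, and it is real precisely when it was real before. Hence for small $\epsilon$ the polynomial $V[f]$ has exactly $(v-2)+2=v$ real zeroes, all simple.

\medskip
\textit{The case $v=1$.} Here $r=0$ and $n=2l+2$ with $l\geqslant0$. Take $A>\sqrt{2l}$ and
$$
g=f'=Ag_0,\qquad g_0(x)=\int_0^x(1+\tau^2)^l\,d\tau .
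$$
The polynomial $V[f]$ is odd, and $V[f]'(0)=2lA-3A^3\neq0$. So it suffices to show that equation~\eqref{moving} has no positive solutions.

Let $x>0$. Clearly, $x\leqslant g_0(x)\leqslant x(1+x^2)^l$. By Chebyshev's integral inequality for increasing functions,
$$
\frac x2\,g_0(x)\leqslant\int_0^x\tau(1+\tau^2)^l\,d\tau<\frac{(1+x^2)^{l+1}}{2(l+1)} .
$$
Therefore, the function $R[g](x)=2lx\,g_0(x)/(1+x^2)^{l+1}$ satisfies both $R[g]<2$ and $R[g]\leqslant2lx^2<g^2$. On the other hand, $3g^2/(1+g^2)\geqslant\min\{2,g^2\}$. So~\eqref{moving} fails at $x$.
\end{proof}

\subsection{Rational functions}

\begin{proof}[End of the proof of Theorem~\ref{T.rational}]
We construct, by induction on $d$, a real rational function $f$ of degree $d$ with the following properties:
\begin{itemize}
\item[1)] $f$ has $d$ simple finite real poles;
\item[2)] $f''$ has at least $d-1$ real zeroes at which it changes sign;
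\item[3)] $|K|$ has at least $d-1$ positive local minima.
\end{itemize}
For such a function, $\Delta\geqslant d-1$ by Lemma~\ref{L.index}. The equality in~\eqref{count} then gives
$$
Z_{\R}(K')\geqslant(d-1)+d+1+2(d-1)=4d-2 .
$$

For $d=1$, take $f=1/z$. Suppose that $f$ has been constructed for some $d$. The function $K$ is positive on one side of a simple pole and tends to $0$ at the pole. So there is a point $a$ with $K(a)>0$ and $K'(a)>0$. Put
$$
B=K(a)+2\bigl(1+[f'(a)]^2\bigr)^{-3/2}.
$$
Choose $\eta>0$ so that $[a-2\eta,a+2\eta]$ contains no poles of $f$, the functions $K$ and $K'$ are positive on this segment, and $K(a+\eta)<B$.

Let $\widetilde f=f+c/(z-a)$ with a small $c>0$, and let $\widetilde K$ be the curvature of its graph. The zeroes in 2) and the minima in 3), which are strict, lie outside $[a-2\eta,a+2\eta]$ and survive the perturbation. The function $\widetilde f''=f''+2c/(x-a)^3$ has a new change of sign in $(a-\eta,a)$, and it is positive on $(a,a+2\eta]$. Moreover, as $c\to0$,
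$$
\widetilde K(a+c^{1/3})\to B,\qquad \widetilde K(a+\eta)\to K(a+\eta),\qquad \widetilde K(a+2\eta)\to K(a+2\eta).
$$
The middle limit is smaller than the other two. Hence $\widetilde K$ has a new positive local minimum in $(a,a+2\eta)$, and $\widetilde f$ has properties 1)--3) with $d+1$ in place of $d$.
\end{proof}

\section{Conclusion and open problems}\label{s:open}

We have proved the conjecture of Edwards and Gordon, with multiplicities, and have described all pairs $\bigl(Z_{\R}(f''),Z_{\R}(V[f])\bigr)$ that occur in a given degree.

The bound for the minima does not involve the degree, so it passes to limits. Let $f$ be a real entire function with $f''=P\phi\not\equiv0$, where $P$ is a real polynomial and $\phi$ is a locally uniform limit of real polynomials $\phi_j$ with only real zeroes. Then $|K|$ has at most $Z_C(P)/2$ strict positive local minima. Indeed, each of them survives when $f$ is replaced by a polynomial $f_j$ with $f_j''=P\phi_j$, $f_j'(0)=f'(0)$ and $j$ large, and Theorem~\ref{T.general} applies to $f_j'$. It would be interesting to know what holds for other real entire functions. For instance, must $V[f]$ have infinitely many non-real zeroes whenever $f$ is real, entire and transcendental?

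Admissibility is a sufficient condition in Theorem~\ref{T.general}, and we do not know the exact class of functions $\Phi$ for which statement (i) holds. A test question is to find all $\nu>0$ such that $g'/(1+g^2)^{\nu}$ has at most $\deg g$ real critical points for every non-constant real polynomial $g$. Theorem~\ref{T.main} is the case $\nu=3/2$. Our argument does not give the Hawaii conjecture. That problem corresponds to $\Phi(w)=\log w$, whose inverse does not satisfy~\eqref{Pick}.

\appendix

\section{Proof of Proposition~\ref{P.ends}}

Let $z(t)$, $t_1<t\leqslant t_0$, be a descent, and fix $t_2\in(t_1,t_0)$.

\medskip
\textit{Step 1. The path $z(t)$, $t_1<t\leqslant t_2$, stays in a compact subset of $G\cap\C_+$.}

By Lemma~\ref{L.bounded}, $|z(t)|\leqslant C$ for some constant $C$. By~\eqref{key.complex}, $h(z(t))$ is then bounded as well. Together with~\eqref{key.2}, this shows that $h(z(t))$ stays in a compact subset $S$ of the half-plane $\{\sigma\Im u>0\}$. Hence $g(z(t))$ stays in $\psi(S)$. By~\eqref{Pick}, this is a compact subset of $D\cap\{\sigma\Im w>0\}$.

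The set
$$
T=\{z:\ |z|\leqslant C,\ \Im z\geqslant0,\ g(z)\in\psi(S)\}
$$
is compact, since $g$ is continuous as a map to the Riemann sphere. It contains no real points, because $g$ is real or infinite on $\R$. So the closure of our path lies in $\C_+$ and in $g^{-1}(D)$. Being connected, this closure lies in the same component of $g^{-1}(D)$ as $x_0$, and hence in $G$.

\medskip
\textit{Step 2. The end point.}

By Step 1, the cluster set of $z(t)$ as $t\to t_1$ is a non-empty compact connected subset of $G\cap\C_+$. On this set $k=\sigma t_1$. Since $k$ is non-constant in every component of $G$, the cluster set is a single point $\zeta$. As $g(\zeta)\in\psi(S)$, we have $\sigma\Im g(\zeta)>0$.

Suppose that $t_1>0$. Then the path arrives at $\zeta$ along an ascending half-arc, and it can be continued in $G\cap\C_+$ along the corresponding descending half-arc. This contradicts the minimality of $t_1$. Therefore $t_1=0$ and $k(\zeta)=0$, that is, $g'(\zeta)=0$.

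\medskip
\textit{Step 3. The number of descents with a given end point.}

Let $\zeta\in G\cap\C_+$ be a zero of $g'$, and hence of $k$, of multiplicity $l$. By Step 2, all descents ending at $\zeta$ have the same sign $\sigma$, namely that of $\Im g(\zeta)$. There are exactly $l$ half-arcs at $\zeta$ on which $\sigma k>0$, and each of these descents arrives along one of them. So it suffices to show that two descents arriving along the same half-arc coincide.

Let $z(t)$ and $\widetilde z(t)$ be such descents, with initial parameters $t_0\leqslant\widetilde t_0$. A point of a half-arc is determined by the value of $k$, so $z(t)=\widetilde z(t)$ for small $t$. Let $t_*\leqslant t_0$ be the largest number such that the two paths agree on $(0,t_*]$.

If $t_*<t_0$, then $z(t_*)\in\C_+$, and both paths leave this point along the same descending half-arc. The correspondence between half-arcs is a bijection, so they also arrive along the same ascending half-arc. Then they agree on a longer interval, which is impossible. Thus $t_*=t_0$, and the point $\widetilde z(t_0)=z(t_0)$ is real. The only real point of a descent is its initial point, so $\widetilde t_0=t_0$, and the two descents coincide. \qed

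\end{document}
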